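# Registered phases of the second layer of ⁴He on graphite in the limit of weak corrugation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the zero-temperature phase diagram of the solid second layer of helium on graphite to leading order in the corrugation produced by the first layer. The calculation is done in the thermodynamic limit, the orientation of the crystal is free, and the first layer may be frozen or mobile. For density ratios between 4/9 and 3/4, only the √7×√7 structure at 4/7 has a lock-in energy as large as the energy gained by rotating the crystal. Any other registered structure is unstable unless its angle happens to be the optimal one. We obtain an exact leading-order criterion for the 4/7 phase and two-sided bounds on its width. We show that a first-order transition separates it from a rotated incommensurate solid. For compressed harmonic layers with nearest-neighbor forces, the 7/12 structure found in simulations is unstable to rotation for all force constants. In the same approximation, a planar 4/7 layer on a rigid first layer is stable at arbitrarily weak corrugation.

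## I. INTRODUCTION

Each atomic layer of helium on graphite is a nearly two-dimensional quantum system, and each is the substrate for the next. The second layer rests on a triangular solid. Whether it locks to that solid has been disputed since the heat capacity measurements of Greywall and Busch [1].

Pierce and Manousakis [2] studied this question by path integral Monte Carlo with a frozen first layer. They found a liquid, a registered solid with density ratio $x=n_2/n_1=4/7$, and an incommensurate solid, separated by coexistence regions. Later simulations found either no registered solid or one at $x=7/12$.

All of these calculations use a periodic cell, which admits only a discrete set of orientations of an unstrained crystal. Here we remove that restriction by working analytically in an infinite film. We find that rotation decides which registered phase can exist. It selects 4/7 over 7/12 and makes the transition to the incommensurate solid first order. The results are asymptotic in the corrugation, and we give no new numerical values for the boundaries in real helium.

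Sections I A and I B review earlier work. Section II sets up the expansion. Section III identifies the phases, constructs the phase diagram, and evaluates the stability criteria.

### A. Experimental overview

The heat capacity shows a peak near a total coverage of 0.197 Å⁻², which Greywall attributed to the √7×√7 structure proposed by Elser for ³He [1,3]. The torsional oscillator signal of Crowell and Reppy disappears as this coverage is approached [4]. Newer calorimetry indicates an intermediate phase of finite width [5], and there is evidence for density wave order accompanied by superfluidity [6]. Diffraction has not determined the structure.

### B. Previous calculations

Corboz et al. [7] found no registered phase when the first layer was allowed to move. With a frozen first layer at 0.127 Å⁻² they found a 7/12 solid, rotated by 10.89°. Moroni and Boninsegni [8] found a liquid at the 4/7 density, and freezing at 0.076–0.078 Å⁻². Gordillo and Boronat [9], with both layers mobile, reported a stable 7/12 supersolid and an unstable 4/7 solid. Reference [10] disputes the 7/12 phase.

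Our analysis uses several established ideas. Novaco and McTague [11] showed that an incommensurate monolayer gains energy by rotating. The domain wall description is due to Frank and van der Merwe [12]. It was extended to two dimensions by Shiba [13] and by Bak et al. [14], and Gränz et al. [15] applied both ideas to a square substrate. Tkatchenko [16] studied numerically how higher substrate harmonics stabilize a √7×√7 structure at $x=3/7$. What we add is the comparison of lock-in with rotation for the second layer, and the phase boundaries that follow from it.

## II. METHOD AND DETAILS

### A. The Hamiltonian

We write $H=H_0+V$. The part $H_0$ describes a smooth film. It contains the kinetic energy, the laterally averaged graphite potential, the interactions within each layer, and the lateral average of the interaction between layers. We treat it exactly, including anharmonicity and permutations within a layer. Exchange between layers, which is not seen in simulation [7], is omitted. The remainder is

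$$
V=\frac1{\mathcal A}\sum_{\mathbf q\ne0}\ \sum_{i\in2,\;k\in1}v_q(z_i-z_k)\,e^{i\mathbf q\cdot(\mathbf r_i-\mathbf r_k)},\tag{1}
$$

where $\mathcal A$ is the area.

Let $\mathbf G_1,\mathbf G_2,\mathbf G_3$ be shortest reciprocal vectors of the first layer, with sum zero and length $G$. Those of the second layer have length $g=G\sqrt x$. The angle between the lattices is $\theta$, and by symmetry we may take $0\le\theta\le30^\circ$.

The lateral transform of a pair potential at height $z$ falls off as $e^{-qz}$. We therefore define weak corrugation by

$$
v_q=O\!\left(\lambda^{\max(1,\,q/G)}\right),\qquad\lambda\to0 .\tag{2}
$$

When we discuss the solid, we assume that the smooth second layer is a triangular crystal with positive elastic moduli and finite defect energies. We use ordinary perturbation theory and a gradient expansion, and we do not prove that these series converge.

### B. Expanding the energy

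Translating the second layer by $\mathbf u$ multiplies each term of Eq. (1) by $e^{i\mathbf q\cdot\mathbf u}$. A term of the perturbation series with momentum transfers $\mathbf q_1,\dots,\mathbf q_m$ thus carries the factor $e^{i\mathbf Q\cdot\mathbf u}$, where $\mathbf Q=\sum_l\mathbf q_l$.

The unperturbed state is invariant under the lattice translations of each layer separately. The term therefore vanishes unless $\mathbf Q$ belongs to both reciprocal lattices. By Eq. (2) and the triangle inequality, it is $O(\lambda^{Q/G})$. The energy per second-layer atom is

$$
e=e_0+\epsilon(x,\theta)+\sum_{\mathbf Q\ne0}e_{\mathbf Q}\,e^{i\mathbf Q\cdot\mathbf u}+o(\lambda^2),\qquad e_{\mathbf Q}=O(\lambda^{Q/G}).\tag{3}
$$

Here $\epsilon=O(\lambda^2)$ is the second-order term with $\mathbf Q=0$, which is the Novaco–McTague energy. The sum is the lock-in energy.

For a frozen first layer, put $\hat V_{\mathbf q}=n_1\sum_i v_q\,e^{i\mathbf q\cdot\mathbf r_i}$. With $N$ second-layer atoms and eigenstates $|m\rangle$ of $H_0$, define

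$$
\chi(\mathbf q,\mathbf q')=\frac2N\,\mathrm{Re}\sum_{m\ne0}\frac{\langle0|\hat V_{\mathbf q}|m\rangle\langle m|\hat V^\dagger_{\mathbf q'}|0\rangle}{E_m-E_0}.\tag{4}
$$

Then $\epsilon=-3\chi(\mathbf G_1,\mathbf G_1)$. A mobile first layer adds terms in which that layer is excited, but Eq. (3) keeps its form.

### C. Slowly varying displacements

Near a coincidence of the lattices, at $(x_c,\theta_c)$, the relative displacement $\mathbf u$ becomes a slowly varying field. Let $\mathbf K_j$ be three shortest common reciprocal vectors with sum zero, and put $\phi_j=\mathbf K_j\cdot\mathbf u$. By sixfold symmetry, the leading lock-in term is $w\sum_j\cos\phi_j$ with $w$ real.

We work at fixed chemical potential $\mu$. The misfit is $\delta=x_0(\mu)/x_c-1$, where $x_0$ is the density ratio of the smooth film. We choose the sign of $\mathbf u$ so that $\nabla\cdot\mathbf u$ is the relative increase of $x$, and write $n=n_2$.

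Measured from that of the smooth film, the grand potential per area is $n\epsilon(x_c,\theta_c)+\mathcal E$, where

$$
\mathcal E[\mathbf u]=\Big\langle\frac B2(\nabla\!\cdot\!\mathbf u-\delta)^2+\mu_s\tilde u_{ab}\tilde u_{ab}+\frac{C'}2\big(\nabla\!\cdot\!\mathbf u-\langle\nabla\!\cdot\!\mathbf u\rangle\big)^2+nw\sum_j\cos\phi_j\Big\rangle .\tag{5}
$$

Brackets denote a spatial average, and $\tilde u_{ab}$ is the traceless part of the strain $u_{ab}$. The field $\mathbf u$ is a linear function plus a periodic one of arbitrary period.

For a frozen first layer, $B$ and $\mu_s$ are the bulk and shear moduli of the second layer, and $C'=0$. For a mobile one, we first minimize the elastic energy of both layers at fixed relative displacement. This gives effective moduli $B$ for uniform dilation, $\mu_s$ for shear, and $C$ for longitudinal waves. Then $C'=C-B-\mu_s$, which is nonnegative because the minimum of a sum is at least the sum of the minima.

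We will need Eq. (5) when $w=O(\lambda^2)$ and $\delta,\nabla\mathbf u=O(\lambda)$, so that every term is $O(\lambda^2)$. Cubic elasticity, gradient corrections to $w$, and the variation of $\epsilon$ are then $O(\lambda^3)$. The field varies over lengths $\ell\propto1/\lambda$. The zero-point energy per area of longer waves scales as $\ell^{-3}=O(\lambda^3)$, and shorter waves are already included in $w$ and the moduli. Minimizing Eq. (5) therefore gives the quantum ground state energy to leading order.

### D. The harmonic approximation

To evaluate $\epsilon$ and $w$ explicitly, we use the one-phonon approximation of Ref. [11]. It becomes exact as the Debye–Waller exponent tends to zero. Only Sec. III C depends on it.

Consider a layer with spacing $a$ and nearest-neighbor stiffnesses $k_\parallel$ along a bond and $k_\perp$ across it. A compressed layer has $k_\perp\le0$. Put $k=k_\parallel+k_\perp$ and $\gamma=(k_\parallel-k_\perp)/k$. The squared sound speeds have the ratio $(2+\gamma)/(2-\gamma)$, so a stable compressed layer has $1\le\gamma<2$.

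Let $\mathbf q$ make angles $\alpha_j=\alpha,\ \alpha-60^\circ,\ \alpha+60^\circ$ with the bonds, and let $\kappa=qa$. Define

$$
y_j=\kappa\cos\alpha_j,\quad s_j=1-\cos y_j,\quad S=\sum_js_j,\quad\Pi=s_1s_2s_3,\quad Z=\sum_js_je^{2i\alpha_j},
$$

and $R=\mathrm{Re}\,Z$. Since $y_1=y_2+y_3$, we have the identity $4\sum_{i<j}s_is_j-S^2=2\Pi$. It follows that

$$
|Z|^2=S^2-3\sum_{i<j}s_is_j=\tfrac14(S^2-6\Pi).\tag{6}
$$

The in-plane dynamical matrix has eigenvalues $k(S\pm\gamma|Z|)$. The element of its inverse along $\mathbf q$ is $F/k$, where

$$
F=\frac{S-\gamma R}{S^2-\gamma^2|Z|^2}=\frac{4(S-\gamma R)}{(4-\gamma^2)S^2+6\gamma^2\Pi}.\tag{7}
$$

The vertical stiffness is $k_z+2k_\perp S$, with $k_z$ supplied by the substrate.

The second layer feels the potential $2U\sum_j\cos\mathbf G_j\cdot\mathbf r$. The amplitude $U$ includes Debye–Waller factors and has vertical derivative $U_z$. Relaxing the layer gives

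$$
\epsilon=-\frac{3U^2G^2}{k}F-\frac{3U_z^2}{k_z+2k_\perp S},\tag{8}
$$

evaluated at $\kappa=4\pi/\sqrt{3x}$ and $\alpha=30^\circ-\theta$. A mobile first layer is driven in the same way at wave number $g$. It adds two terms of the same form, with its own constants, the same $\alpha$, and $\kappa=4\pi\sqrt{x/3}$.

## III. RESULTS

### A. Identification of phases

We first show that 4/7 is the only ratio in $4/9<x<3/4$ at which lock-in enters at leading order.

Consider a registered structure with angle $\theta_c$. Rotating it to the best angle at fixed density gains the energy

$$
\Delta=\epsilon(x_c,\theta_c)-\min_\theta\epsilon(x_c,\theta).\tag{9}
$$

This is of order $\lambda^2$ unless $\theta_c$ is itself a minimizer. The lock-in energy given up is $O(\lambda^{K/G})$. Domain walls cannot increase that energy, since the elastic terms of Eq. (5) are nonnegative. A structure with $\Delta>0$ can therefore survive as $\lambda\to0$ only if $K\le2G$.

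The squared lengths in a triangular lattice are $1,3,4,7,9,12,\dots$ times the smallest one. Thus $K\le2G$ requires $K^2/G^2\in\{1,3,4\}$. Since $K^2/g^2$ must belong to the same list, the possible ratios $x=g^2/G^2$ below unity are

$$
\tfrac34,\ \tfrac47,\ \tfrac49,\ \tfrac37,\ \tfrac13,\dots
$$

Only 4/7 lies strictly between 4/9 and 3/4. For comparison, 7/12 has $K=\sqrt7\,G$ and 9/16 has $K=3G$. Strained coincidences add no further cases, because a strain that does not vanish with $\lambda$ has a finite energy cost.

At 4/7 we have $\theta_c=19.11^\circ$ and $\mathbf K_j=2\mathbf G_j$. Each $\mathbf G_j$ is equivalent to $-\mathbf G_j$ in the Brillouin zone of the second layer. For a frozen first layer, Eq. (4) then gives

$$
w=\frac2N\langle0|\hat V_{2\mathbf G_1}|0\rangle-\chi(\mathbf G_1,-\mathbf G_1)+o(\lambda^2),\tag{10}
$$

where $\mathbf u=0$ places a second-layer site over a first-layer atom. Both terms are $O(\lambda^2)$.

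For $w>0$ the minima have $\phi_1=\phi_2=\phi_3=\pm2\pi/3$, and one atom in four occupies a hollow site. For $w<0$ they have $\phi_j=0$, which is Elser's arrangement. The lock-in energy gained is

$$
\Lambda=\tfrac32w\quad(w>0),\qquad\Lambda=3|w|\quad(w<0).\tag{11}
$$

Since $\mathcal E\ge-n\Lambda$, with equality for the locked state at $\delta=0$, the 4/7 phase is the ground state of the solid if $\Lambda>\Delta$. It is absent if $\Lambda<\Delta$.

### B. T=0 phase diagram

Suppose that $\Lambda>\Delta>0$. We will show that the locked phase occupies an interval $|\delta|<\delta_c$, with

$$
\min(\delta_-,\delta_0)\le\delta_c\le\min(\delta_+,\delta_0),\qquad\delta_0^2=\frac{2n(\Lambda-\Delta)}B .\tag{12}
$$

The other two limits are

$$
\delta_-^2=\frac{nw/B}{1+16B/(9\mu_s)},\qquad\delta_+=\Big(\frac{3\sqrt3}\pi-1\Big)\frac{\sqrt{Cnw}}B\qquad(w>0),\tag{13}
$$

$$
\delta_-^2=\frac{4n|w|/B}{1+B/(4\mu_s)},\qquad\delta_+=\frac{4\sqrt2}\pi\,\frac{\sqrt{Cn|w|}}B\qquad(w<0).\tag{14}
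$$

We will also show that there is a single misfit $\delta_r\ge\delta_0$, of order $\lambda$, at which both the orientation and the density ratio jump.

Let $f(\delta)=\min\mathcal E$. On the same energy scale, the rotated incommensurate solid has energy $-n\Delta$, and the locked state has energy $B\delta^2/2-n\Lambda$. These two are equal at $|\delta|=\delta_0$. It remains to compare the locked state with all other fields in Eq. (5).

**Lower bound on the width.** We use a total derivative to complete the square, in the manner of Bogomolny and of Jin and Kohn [17].

Let $t_0$ be the value of $\cos\phi_j$ at the minima, so that $t_0=-1/2$ for $w>0$ and $t_0=1$ for $w<0$. Put

$$
t_j=\cos\phi_j-t_0,\qquad P=\Big|\sum_jt_j\Big|\le\tfrac92,\qquad W=|w|P,\qquad h=B\delta .
$$

Then $W$ is the lock-in potential measured from its minimum. With $\hat{\mathbf K}_j$ the unit vectors along $\mathbf K_j$, define

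$$
M_{ab}=-\frac{2h}{3t_0}\sum_jt_j\,\hat K_{ja}\hat K_{jb}.
$$

The quantity $\cos\phi_j\,\hat K_{ja}\hat K_{jb}u_{ab}$ equals $K^{-1}\hat{\mathbf K}_j\cdot\nabla\sin\phi_j$, so its average is zero. Also $\sum_j\hat K_{ja}\hat K_{jb}=\tfrac32\delta_{ab}$. Hence $\langle M_{ab}u_{ab}\rangle=h\langle\nabla\cdot\mathbf u\rangle$.

We substitute this into Eq. (5), drop the $C'$ term, and minimize over $u_{ab}$ at each point. The result is

$$
\mathcal E-\Big(\frac{B\delta^2}2-n\Lambda\Big)\ge\Big\langle n|w|P-\frac{h^2}{18t_0^2}\Big(\frac{P^2}B+\frac{|Y|^2}{\mu_s}\Big)\Big\rangle ,\tag{15}
$$

where $Y=\sum_j\omega^j\cos\phi_j$ and $\omega=e^{2\pi i/3}$.

For $w<0$, Eq. (6) applied to the angles $\phi_j$ gives $|Y|^2\le P^2/4\le9P/8$.

For $w>0$, write $\phi_j=\psi_{j+1}-\psi_{j+2}$ with cyclic indices, and let $\Psi=\sum_je^{i\psi_j}$. Then $|\Psi|^2=2P$ and

$$
\mathrm{Re}\,(\Psi^*e^{i\psi_j})=1+\sum_l\cos\phi_l-\cos\phi_j .
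$$

Thus $Y=-|\Psi|\sum_j\omega^jr_j$ with real $|r_j|\le1$. The modulus of this sum is largest when every $r_j=\pm1$, and there it is at most 2. Hence $|Y|^2\le8P$.

Inserting these estimates and $P^2\le9P/2$ shows that the right side of Eq. (15) is nonnegative for $|\delta|\le\delta_-$. No pattern of walls, strain or local rotation can then lower the energy.

**Upper bound on the width.** Let $\mathbf u(\mathbf r)$ be the minimum of $W$ nearest to $\eta\mathbf r$, where $\eta$ is small and has the sign of $\delta$. This defines a network of walls, triangular for $w>0$ and hexagonal for $w<0$. Across each wall, $\mathbf u$ jumps by a nearest-neighbor vector of length $d$ normal to the wall.

We smooth each jump along the straight segment joining the two minima. The optimal profile costs $\sigma=\int\sqrt{2CnW}\,ds$ per unit length. If $L$ is the wall length per area, then $|\langle\nabla\cdot\mathbf u\rangle|=Ld$. Junctions contribute $O(\eta^2)$, so the energy changes by

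$$
L(\sigma-B|\delta|d)+O(\eta^2).
$$

This is negative for small $\eta$ once $|\delta|>\sigma/(Bd)$.

For $w>0$ the segment is $(\phi_1,\phi_2,\phi_3)=(\phi,\phi,-2\phi)$ with $2\pi/3\le\phi\le4\pi/3$, and $W=\tfrac12w(1+2\cos\phi)^2$. The same wall occurs in bilayer graphene [18]. For $w<0$ the segment is $(\phi,-\phi,0)$ with $0\le\phi\le2\pi$, and $W=4|w|\sin^2(\phi/2)$. The two integrals give $\sigma/(Bd)=\delta_+$, which completes Eq. (12).

**Transition to the rotated solid.** We first show that lock-in becomes ineffective when $\tau=|w|/\delta^2$ is small. Write $\mathbf u=\bar{\mathbf u}+\mathbf v$, with $\bar{\mathbf u}$ linear and $\mathbf v$ periodic, and let $p^2=\langle|\nabla\mathbf v|^2\rangle$. The elastic energy splits into two parts, and that of $\mathbf v$ is at least $\mu_sp^2/2$.

If the elastic energy of $\bar{\mathbf u}$ exceeds $3n|w|$, then $\mathcal E\ge0$. Otherwise, for small $\tau$, the mean strain is close to a pure dilation $\delta$. Then $|\hat K_{ja}\hat K_{jb}\bar u_{ab}|\ge|\delta|/4$. The vanishing average used above now gives $|\langle\cos\phi_j\rangle|\le4p/|\delta|$. In either case,

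$$
f\ge\min_p\Big(\frac{\mu_sp^2}2-\frac{12n|w|p}{|\delta|}\Big)=-\frac{72n^2w^2}{\mu_s\delta^2}.\tag{16}
$$

Next, rescaling lengths in Eq. (5) shows that $f=|w|\,\Phi(\tau)/\tau$, where $\Phi(\tau)$ is the minimum at unit misfit and $|w|=\tau$. As a minimum of linear functions of $\tau$, $\Phi$ is concave. It satisfies $\Phi\le0$, by taking a uniform dilation, and $\Phi=O(\tau^2)$, by Eq. (16).

Concavity gives $\tau\Phi'\le\Phi$ for either one-sided derivative. Equality would make $\Phi$ linear on $[0,\tau]$, which is impossible where $\Phi<0$. Thus $f$ has a strictly positive slope in $|\delta|$ wherever it is negative. It rises from $-n\Lambda$ toward zero and crosses $-n\Delta$ exactly once, at $|\delta|=\delta_r$.

At this crossing the angle jumps from $\theta_c$ to the minimizer of $\epsilon$. The slope of $f$ is $B(\delta-\langle\nabla\cdot\mathbf u\rangle)$ and is not zero, whereas the rotated solid has $\langle\nabla\cdot\mathbf u\rangle=\delta$. The density ratio therefore jumps as well, and the two solids coexist.

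If $\delta_+<\delta_0$, the range $\delta_c<|\delta|<\delta_r$ is not empty. There the film keeps the registered orientation, to leading order, while its density ratio departs from 4/7.

**The liquid.** Corrugation shifts the grand potentials of the liquid and the solid by $O(\lambda^2)$. It therefore shifts the freezing chemical potential by $O(\lambda^2)$, which is negligible beside the $O(\lambda)$ width found above. Let $\delta_m$ be the misfit of the smooth solid at melting. The result of compressing the liquid is as follows.

| Condition | Phase that freezes from the liquid | Locked 4/7 phase |
|---|---|---|
| $\delta_m<-\delta_r$ | rotated solid | at higher coverage |
| $-\delta_r<\delta_m<-\delta_c$ | domain wall solid | at higher coverage |
| $-\delta_c<\delta_m<\delta_c$ | locked 4/7 solid | adjoins the liquid |
| $\delta_c<\delta_m<\delta_r$ | domain wall solid | absent |
| $\delta_m>\delta_r$ | rotated solid | absent |

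The third row contains the sequence reported in Ref. [2], with coexistence regions on both sides of the registered orientation.

### C. Stability of the 7/12 and 4/7 solids

We now evaluate the criteria in the approximation of Sec. II D. The results hold for all $1\le\gamma<2$.

**The 7/12 solid is unstable.** We show that each term of Eq. (8), for either layer, pushes the crystal toward larger $\theta$. At 7/12,

$$
\cos\alpha_j=\frac{\sqrt7}{14}(5,4,1),\qquad\sin\alpha_j=\frac{\sqrt{21}}{14}(1,-2,3).
$$

With primes denoting $d/d\alpha$, we have $s_j'=-\kappa\sin\alpha_j\sin y_j$. Substitution gives:

| Layer | $\kappa$ | $y_j$ | $S$ | $\Pi$ | $R$ | $S'$ | $\Pi'$ | $R'$ |
|---|---|---|---|---|---|---|---|---|
| second | $8\pi/\sqrt7$ | $(20,16,4)\pi/7$ | 7/2 | 7/8 | 0.412 | −5.58 | 4.17 | 5.57 |
| first | $2\pi\sqrt7/3$ | $(5,4,1)\pi/3$ | 5/2 | 3/8 | 1/7 | $-2\pi$ | $-\pi$ | 7.14 |

Since $d/d\theta=-d/d\alpha$, Eq. (7) gives for the second layer

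$$
\frac{d\ln F}{d\theta}=\frac{5.58+5.57\gamma}{3.5-0.412\gamma}-\frac{156.3-64.1\gamma^2}{49-7\gamma^2}>3.6-2.2 .\tag{17}
$$

The bound is the value at $\gamma=1$, because the first fraction increases with $\gamma$ and the second decreases. For the first layer,

$$
\frac{d\ln F}{d\theta}=\frac{2\pi+7.14\gamma}{2.5-\gamma/7}-\pi\,\frac{40-4\gamma^2}{25-4\gamma^2}>(2.66+3.02\gamma)-(2.40+3.00\gamma).\tag{18}
$$

Here we set $\gamma=1$ in the first denominator and bounded the second term, which is convex, by its chord on $[1,2]$.

Both derivatives are positive. In both layers $S$ increases with $\theta$, so the vertical terms cannot oppose the rotation. Hence $\Delta>0$, whatever the relative stiffness of the layers. By Sec. III A, the 7/12 solid is not the ground state at weak corrugation.

**The 4/7 solid is stable.** We take the first layer to be rigid. At $x=4/7$, put

$$
\xi=\tfrac12\kappa\cos\alpha=4.7989\cos\alpha,\qquad\zeta=\tfrac{\sqrt3}2\kappa\sin\alpha=\pi\sqrt7\sin\alpha,
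$$

with $c=\cos\xi$ and $b=\cos\zeta$. Then

$$
\begin{aligned}
S&=4-2c^2-2cb,\qquad\Pi=2(1-c^2)(c-b)^2,\\
R&=(1-2c^2+cb)\cos2\alpha+\sqrt3\sin2\alpha\,\sin\xi\,\sin\zeta .
\end{aligned}\tag{19}
$$

Both $c$ and $b$ change sign at the registered angle $\alpha=10.89^\circ$ and nowhere else in $[0,30^\circ]$, so $cb\ge0$. At that angle $S=4$, $\Pi=0$ and $R=2/7$, which gives

$$
F_c=\frac{14-\gamma}{14(4-\gamma^2)} .
$$

There $S$ and $\Pi$ are stationary while $R'=-16\sqrt3/7$. Thus $\Delta>0$.

For $\gamma\ge1$ we have $6\gamma^2\ge2(4-\gamma^2)$, and Eq. (7) yields

$$
\frac F{F_c}\le\frac{56\,(S-\gamma R)}{(14-\gamma)(S^2+2\Pi)} .\tag{20}
$$

The right side is monotonic in $\gamma$, so only $\gamma=1$ and $\gamma=2$ need be checked.

We divide the range of $\alpha$ into five intervals. One endpoint is $\alpha_*=\arcsin(1/\sqrt7)=22.2^\circ$, where $\sin\zeta$ changes sign. Throughout, $\sin\xi<0$. The functions $c$ and $b$ are monotonic on each interval, so their endpoint values bound each factor in Eq. (19). The last column below bounds Eq. (20) over all values allowed by the preceding three.

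| $\alpha$ | $\lvert c\rvert$ | $\lvert b\rvert$ | $S\ge$ | $R\ge$ | $2\Pi\ge$ | $F/F_c<$ |
|---|---|---|---|---|---|---|
| 0–15° | 0–0.087 | 0–1 | 3.81 | −0.02 | 0 | 1.24 |
| 15°–18° | 0.076–0.148 | 0.548–0.841 | 3.70 | −0.05 | 0.62 | 1.24 |
| 18°–$\alpha_*$ | 0.147–0.267 | 0.840–1 | 3.32 | 0.04 | 1.21 | 1.24 |
| $\alpha_*$–25° | 0.266–0.356 | 0.931–1 | 3.03 | 0.63 | 0 | 1.13 |
| 25°–30° | 0.355–0.529 | 0.528–0.932 | 2.45 | 0.72 | 0 | 1.245 |

Thus $F<5F_c/4$ at every angle. The vertical term of Eq. (8) is most negative at the registered angle, because $S\le4$. With $A=U^2G^2F_c/k$, we conclude that

$$
0<\Delta<\tfrac34A .\tag{21}
$$

At registry, the in-plane force from the $j$th wave alternates in sign from row to row, with amplitude $2UG\sin(\mathbf G_j\cdot\mathbf u)$. The three waves drive distinct zone-boundary modes. Their relaxation energy is therefore $-A\sum_j(1-\cos\phi_j)$.

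For a planar layer in a sinusoidal potential this gives $w=A$, and

$$
\Lambda=\tfrac32A>2\Delta .\tag{22}
$$

The 4/7 phase is then the ground state of the solid at arbitrarily weak corrugation. Moreover $C/B=(2+\gamma)/(2\gamma)\le3/2$, so $\delta_+^2<0.65\,nw/B$, while $\delta_0^2>1.5\,nw/B$. The domain wall interval therefore exists. For $\gamma=1$, Eq. (12) becomes

$$
0.46<\frac{\delta_c}{\sqrt{nw/B}}<0.81 .\tag{23}
$$

Vertical relaxation and a second harmonic of amplitude $U_2$ change the lock-in coefficient to

$$
w=A-\frac{U_z^2}{k_z+8k_\perp}+2U_2 .
$$

By Eq. (21), the phase remains stable whenever $w\ge A/2$ or $w\le-A/4$. Between these values our bound does not decide. A mobile first layer increases $\Delta$ by at most its own largest relaxation energy.

### D. Comparison with simulation

The two cells used for the Maxwell construction in Ref. [2] contain 80 and 30 first-layer atoms. Neither number is divisible by 7, so neither cell can hold the perfect √7×√7 crystal. Equations (12)–(14) bound the range of that crystal directly, and Sec. III B derives the coexistence of the two solids without a cell.

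The 7/12 solids of Refs. [7,9] were studied in cells that prevent continuous rotation. The instability found above needs only a rotated trial state, so it does not depend on whether the crystal is also superfluid. Such a phase must be held in place by the cell, by corrugation beyond leading order, or by an accidental optimum of the exact $\epsilon$ at 10.89°. Equations (17) and (18) exclude the last possibility in the harmonic approximation.

For ⁴He with $n_1=0.1195$ Å⁻², the smooth solid melts at 0.078 Å⁻² [8], so $\delta_m\approx0.14$. At weak corrugation the only admissible registered phase then lies inside the liquid. This agrees with its absence in Refs. [7,8,10].

For a ³He second layer, Ref. [8] finds melting at 0.065 Å⁻², below the 4/7 density of 0.0683 Å⁻². It infers an incommensurate solid from the smallness of the pinning energy. Our derivation does not use Bose statistics, and it shows that smallness is not the criterion. A locked phase exists whenever $\Lambda>\Delta$, and its width scales as $\sqrt{|w|}$.

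## IV. SUMMARY

We have constructed the ground state phase diagram of the solid second layer to leading order in the corrugation, for an infinite film with free orientation. Apart from accidental agreement of angles, 4/7 is the only registered ratio between 4/9 and 3/4. It is stable when its lock-in energy $\Lambda$ exceeds the rotational gain $\Delta$. Its width obeys Eqs. (12)–(14), and a first-order transition separates its orientation from that of the incommensurate solid. These results do not use the harmonic approximation, and they hold for a frozen or a mobile first layer.

For compressed harmonic layers we have also decided between the two competing structures. The 7/12 solid is always unstable to rotation, while a planar 4/7 layer on a rigid first layer is always stable.

Two questions remain open for real helium. We have not shown that its corrugation is small enough for the leading order to dominate. The explicit tests of Sec. III C also omit multiphonon terms, which are not small in helium. The second question can be settled without a registered cell: for a rigid first layer, $\Lambda$ and $\Delta$ follow from Eqs. (4) and (9)–(11), which involve only the smooth film.
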